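\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Almost all Markoff polynomials are log-concave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coefficients of a Markoff polynomial form an array of positive integers on a lattice polygon. Evans, Veselov and Winn conjectured that this array is log-concave in three principal directions. We prove this, on the whole polygon, for all but $O(H\log H)$ of the slopes of height at most $H$. We also show that the entropy of the array is analytic and strictly concave inside the limiting polygon, and is a Legendre transform of hyperbolic length.
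\end{abstract}

\maketitle

\section{Introduction}

A Markoff map, in the sense of Bowditch \cite{bow}, lists the traces of the simple closed curves on a one-cusped torus, the curves being indexed by their slopes. Three adjacent values $X,Y,Z$ determine all the others. Gu\'eritaud \cite{gue} studied the universal formula for the value at the slope $a/b$, a Laurent polynomial which becomes a Markoff number at $(1,1,1)$. By symmetry we may take $s=(a,b)$ with $a,b\geq0$ coprime. The formula is then $P_s(X^2,Y^2,Z^2)/X^{a-1}Y^{b-1}Z^{a+b-1}$, where the \emph{Markoff polynomials} $P_s(u,v,w)$ are given by $P_{0,1}=P_{1,0}=1$, $P_{1,1}=u+v$ and
\begin{equation}\label{rec}
P_{2s+s'}=(u+v+w)P_sP_{s+s'}-u^av^bw^{a+b}P_{s'}\qquad(\det(s,s')=\pm1).
\end{equation}
Put $N=a+b$ and $z=(u,v)$. For $m\in\Z^2$ put $z^m=u^{m_1}v^{m_2}$ and $h(m)=bm_1+am_2$, and let $F_s(m)$ be the coefficient of $z^m$ in $P_s(z)=P_s(u,v,1)$. The theorem of \cite{gue} says that, for $a,b\geq1$, the function $F_s$ is positive at the lattice points of
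$$\Delta_s=\{m_1\geq0,\ m_2\geq0,\ m_1+m_2\leq N-1,\ h(m)\geq ab\}$$
and zero elsewhere. Combinatorial proofs of nonnegativity and of nonvanishing are in \cite{pro} and \cite{eva} respectively.

Evans, Veselov and Winn \cite{evw} made two conjectures on the shape of this array. The first is that
\begin{equation}\label{lc}
F_s(m)^2\geq F_s(m-e)\,F_s(m+e)
\end{equation}
for all $m$ and each \emph{principal direction} $e\in\{(1,0),(0,1),(1,-1)\}$. The second is that the scaling limit of $\log F_s$, called the entropy, is strictly concave. To our knowledge, both were known only in special cases with closed formulas, such as the Fibonacci slopes $1/n$. Let
$$\mu_e(s)=\min_{m\in\Z^2-\{0\}}\big(|\det(e,m)|+|h(m)|\big).$$

\begin{theorem}\label{main}
There is a constant $C$ such that, if $e$ is principal and $\mu_e(s)\geq C$, then \eqref{lc} holds for all $m\in\Z^2$. In particular, the log-concavity conjecture is true for all but $O(H\log H)$ of the $\sim6H^2/\pi^2$ coprime pairs with $a,b\leq H$.
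\end{theorem}

For instance, $\mu_{(0,1)}(s)<C$ forces $a$ to divide some $kb-r$ with $1\leq k\leq C$ and $|r|\leq C$. The other two directions give similar conditions, with divisors $b$ and $a-b$. The count in the theorem thus follows from the mean value of the divisor function. We do not settle the conjecture for the exceptional slopes.

Let $\Delta^\omega$ be the limit of $\Delta_s/N$ as $N\to\infty$ and $a/N\to\omega\in[0,1]$. Let $\mathcal L_s(z)$ be the length of the geodesic of slope $a/b$ on the hyperbolic torus whose three basic traces are proportional to $(\sqrt u,\sqrt v,1)$, and let $\mathcal L_\omega=\lim\mathcal L_s/N$. The next theorem proves the second conjecture in the interior of $\Delta^\omega$; strict concavity cannot extend to the whole boundary (Remark \ref{rem}). It also gives, at the level of growth rates, a geometric interpretation of the kind asked for in \cite{gue}.

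\begin{theorem}\label{entropy}
If $N\to\infty$, $a/N\to\omega$ and $m/N\to y\in\operatorname{int}\Delta^\omega$, then
$$\frac{\log F_s(m)}N\to\mathcal H_\omega(y)=\min_{u,v>0}\Big(\tfrac12\mathcal L_\omega(z)+\big(\tfrac\omega2-y_1\big)\log u+\big(\tfrac{1-\omega}2-y_2\big)\log v\Big),$$
and \eqref{lc} eventually holds for all $e\in\Z^2$. The function $\mathcal H_\omega$ is real analytic, with negative definite Hessian.
\end{theorem}

Theorem \ref{entropy} is the easier result, and is close to the known analyticity and convexity of length functions \cite{ker,bbfs}. The difficulty in Theorem \ref{main} lies near the side $h=ab$, where $F_s$ depends on every term of the continued fraction of $a/b$. This side also keeps $P_s$ outside the theory of Lorentzian polynomials \cite{bh}. Near its ends, \eqref{lc} can fail for non-principal $e$, and for principal $e$ the ratio of the two members can approach $17/18$ (Remark \ref{rem}).

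As in the work of Odlyzko and Richmond on high powers of a polynomial \cite{or}, we tilt $F_s$ into a probability law with mean $m$, and study the possible limits of such laws. Section \ref{paths} describes $P_s$ by paths and particles, and Section \ref{tools} collects inequalities and limit theorems. Section \ref{regimes} sorts the tilts into three regimes, treats the first, and proves Theorem \ref{entropy}. The other two regimes occupy Sections \ref{rare} and \ref{runs}.

\section{The polynomials $P_s$ count paths}\label{paths}

Let $h_k\in[0,N)$ be the residue of $ka$ modulo $N$. The \emph{Christoffel word} $W_s$ has letters numbered $0,\dots,N-1$; letter $k$ is $A$ if $h_k<b$, and $B$ otherwise. We use the following standard property \cite{blrs}. If $a^*b'-a'b^*=1$, then the substitution $A\mapsto W_{a',b'}$, $B\mapsto W_{a^*,b^*}$ turns $W_{\alpha,\beta}$ into the word of $\beta(a',b')+\alpha(a^*,b^*)$.

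Rows and columns of matrices are indexed by two \emph{states} $0,1$. Let $\hat W_s$ be the value of $W_s$ at
$$\hat A=\mat{u+w}vuv,\qquad\hat B=\mat uvu{v+w}.$$
Then $(\hat W_s)_{10}=uP_s$ and $\tr\hat W_s=(u+v+w)P_s$. Indeed, this is true for $A,B,AB$, and \eqref{rec} is the Cayley--Hamilton identity for $\hat W_s$. These matrices are conjugates of the generalized Cohn matrices of \cite{evw}; see also \cite{dal}.

Set $w=1$, conjugate by a diagonal matrix, and divide $\hat B$ by $u$. This gives
$$A=\mat1u01\mat100v\mat10{1/v}1,\qquad B=\mat10{1/u}1\mat100{1/u}\mat1v01,$$
whose entries are polynomial in $v$. Identifying words with their values, we get
$$(W_s)_{10}=u^{-a}P_s,\qquad\tr W_s=(1+u+v)\,u^{-a}P_s .$$
Expand these products into paths of states. Each letter offers one \emph{rise} $0\to1$ and one \emph{fall} $1\to0$. Let $S_0=0$, and let $S_{k+1}-S_k$ be $(0,1)$ at a letter $A$ and $(-1,0)$ at a letter $B$, so that $h(S_k)=h_k$. Each move has a site, and a \emph{cost} $|h(\text{site})|$, as follows.
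$$\begin{array}{c|c|c|c|c}
&\text{rise}&\text{costs of rises}&\text{fall}&\text{costs of falls}\\ \hline
A\ \text{(rise first)}&S_k-(1,0)&1,\dots,b&S_k&0,\dots,b-1\\
B\ \text{(fall first)}&S_k-(1,1)&1,\dots,a&S_k-(1,0)&0,\dots,a-1
\end{array}$$
Each listed cost occurs exactly once in $W_s$. A path through the first $k$ letters, ending in the state $\epsilon$, has weight $z^m$ with
\begin{equation}\label{cost}
m=\sum\text{fall sites}-\sum\text{rise sites}+\epsilon S_k,\qquad h(m)=\text{total cost}+\epsilon h_k .
\end{equation}
The number of paths of total cost $c$ with given end states is at most the coefficient of $q^c$ in $4\prod_{i\geq1}(1+q^i)^4$, hence at most $4\ee^{O(\sqrt c)}$.

Now read $W_s$ cyclically. A \emph{particle} is an arc from a rise to a fall, of less than one full turn. Its exponent is the difference of the two sites. We count the path that stays in state $1$ as one more particle, of exponent $(-a,b)$. Then $\tr W_s$ is the generating function of the families of disjoint particles. Let $\nu(m)$ be the number of particles of exponent $m$. Put $\|m\|=|m_1|+|m_2|$ and
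$$\cC=\{m\in\Z^2-\{0\}: m_2\geq0,\ h(m)\geq0\}.$$

\begin{lemma}\label{count}
Let $a,b\geq1$. The function $\nu$ is supported in $\cC$, and $\nu\leq4h+1$ there. A particle of exponent $m$ meets at most $\|m\|+2$ letters. One has $\nu(1,0)=b$. If $m\in\cC$, $m_1\leq1$ and $\|m\|\leq N-2$, then $\nu(m)\geq\min(h(m),2b-h(m))$. If moreover $m_1\leq0$ and $h(m)\leq\min(a,b)$, then $\nu(m)=4h(m)$, with $4$ replaced by $3$ when $m=(0,1)$.
\end{lemma}

\begin{proof}
Sort the particles into types $AA,AB,BA,BB$ by the letters of their rise and fall. Given the type and $m$, the rise determines the site of the fall. In the periodic word, this fall exists exactly when $h(m)$ minus the cost of the rise is one of the listed costs. This leaves at most $h(m)$ rises of each type. It leaves exactly $h(m)$ if $h(m)\leq\min(a,b)$, and $\min(h(m),2b-h(m))_+$ for the type $AA$.

The index of the fall exceeds that of the rise by $m_2-m_1+1$, $m_2-m_1$, $m_2-m_1$, $m_2-m_1-1$ for the four types. We get a particle when this difference lies in $[0,N-1]$, $[1,N-1]$, $[1,N-1]$, $[1,N]$ respectively. All the statements follow.
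\end{proof}

\begin{remark}\label{rem}
By \eqref{cost}, $\log F_s(m)=O(1+\sqrt{h(m)-ab})$. So for $0<\omega<1$ the entropy tends to $0$ along a whole side of $\Delta^\omega$.

If $b=a+1\to\infty$, the values of $\nu$ at $(1,0),(0,1),(-1,2),\dots$ are asymptotic to $a,3a,4a,4a,\dots$. We have $F_s(a,0)=1$, and counting pairs of particles gives
$$F_s(a,1)\sim3a,\quad F_s(a,2)\sim\tfrac{17}2a^2,\quad F_s(a-1,2)\sim4a,\quad F_s(a-2,4)\sim24a^2 .$$
Thus \eqref{lc} is nearly tight for $e=(0,1)$, and false for $e=(-1,2)$.
\end{remark}

\section{Inequalities and limit laws}\label{tools}

Log-concave sequences are understood to be nonnegative and supported on an interval. Convolution preserves log-concavity. By the Cauchy--Binet formula, it also preserves the class of sequences that are strictly log-concave at each point of their support. A log-concave sequence or function $f$ satisfies
\begin{equation}\label{basic}
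f(y)\,f(y-i-i')\leq f(y-i)\,f(y-i')\qquad\text{when }ii'\geq0 .
\end{equation}
Part (a) below is essentially due to Karlin and Proschan \cite{kp}. Part (b) uses the recurrence studied by Bender and Canfield \cite{bc}.

\begin{lemma}\label{poisson}
Let $g,\gamma$ be log-concave laws on $\Z$ or on $\R$, and put $U(k,\ell)=(g^{*k}*\gamma)(\ell)/k!$. Let $1\leq Q\leq k$ and $U(k,\ell)>0$. Then
$$U(k,\ell)^2>U(k-Q,\ell-J)\,U(k+Q,\ell+J)$$
in each of the following cases.
\begin{itemize}
\item[(a)] The support of $g^{*Q}$ lies on one side of $J$. (On $\R$, a point mass is given the density $0$, and we assume that it is not located at $\ell-J$.)
\item[(b)] $J=1$, $\gamma=\delta_0$, and $g=(g_0,g_1,\dots)$ satisfies $g_0>0$ and $2g_0g_2<g_1^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $f=g^{*(k-Q)}*\gamma$ and $y=\ell-J$ in \eqref{basic}. Average over independent $i+J,i'+J$ of law $g^{*Q}$, and use $k!^2<(k-Q)!\,(k+Q)!$.

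(b) Put $f_k=g^{*k}$ and $X_i=ig_i$, so that $\ell f_k(\ell)=k\,(X*f_{k-1})(\ell)$. Let $Y_0=0$ and $Y_i=X_{i+1}$ for $i\geq1$. Then
\begin{equation}\label{ratio}
\rho(k,\ell):=\frac{U(k+1,\ell+1)}{U(k,\ell)}=\frac{g_1+\ell\,\Omega(k,\ell)}{\ell+1},\qquad\Omega(k,\ell)=\frac{(Y*f_k)(\ell)}{\ell f_k(\ell)},
\end{equation}
with $\rho(k,0)=g_1$. First let $Q=1$. Write $f=f_{k-1}$ and $\rho^-=\rho(k-1,\ell-1)=f_k(\ell)/(kf(\ell-1))$; we may assume $f(\ell-1)>0$.

Suppose $\rho^-\geq g_1$. In the sum $f_{k+1}(\ell+1)f(\ell-1)=\sum g_ig_{i'}f(\ell+1-i-i')f(\ell-1)$, the terms with $(i-1)(i'-1)\geq0$ total at most $f_k(\ell)^2$, by \eqref{basic}. The others total
$$2g_0f(\ell-1)\sum_{i\geq1}g_{i+1}f(\ell-i)\leq\frac{2g_0g_2}{g_1}f(\ell-1)f_k(\ell)<\frac{f_k(\ell)^2}k .$$
This is the required inequality.

Suppose $\rho^-<g_1$. Then $\ell\geq2$ and $\Omega(k-1,\ell-1)<g_1$. We have
$$\frac{(Y*f_k)(\ell)}{f_k(\ell-1)}\leq\frac{(Y*f)(\ell)}{f(\ell-1)},\qquad\frac{(Y*f)(\ell)}{\ell f_k(\ell)}\leq\frac{(Y*f)(\ell-1)}{(\ell-1)f_k(\ell-1)} .$$
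The first inequality follows from \eqref{basic}. The second says that $(Y*f)/(X*f)$ is nonincreasing, which holds by Cauchy--Binet because $Y/X$ is nonincreasing. Together they give $\Omega(k,\ell)\leq\Omega(k-1,\ell-1)<g_1$. By \eqref{ratio}, $\rho(k,\ell)<\rho^-$.

Finally, $\rho(k,\ell)$ and $U(k+1,\ell)/U(k,\ell)$ are nonincreasing in $k$, by \eqref{basic} and \eqref{ratio}. So all pure and mixed second differences of $\log U$ along $(1,0)$ and $(1,1)$ are nonpositive, and those along $(1,1)$ are negative. The case $(Q,1)=(Q-1)(1,0)+(1,1)$ follows by summation.
\end{proof}

From now on all objects depend on a suppressed index tending to infinity, and we pass to subsequences freely. Positive constants $c,C$, and those implicit in $O,\lesssim,\asymp$, do not depend on this index. Given $z$ with $u,v>0$, let $\zeta$ be the random exponent with law $p(m)=F_s(m)z^m/P_s(z)$. Every interior lattice point $\bar m$ of $\Delta_s$ is the mean of $\zeta$ for a unique $z$, the minimizer of $P_s(z)z^{-\bar m}$. We always use this $z$. The inequality \eqref{lc} is unchanged when $F_s$ is replaced by $p$.

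We express $\phi(\theta)=\E\,\ee^{\ii\theta\cdot(\zeta-\bar m)}$, for $\theta\in[-\pi,\pi]^2$, in a basis of $\Z^2$ that may vary. To \emph{rescale} by $\sigma_1,\sigma_2$ is to divide the two coordinates by these numbers. A bounded $\sigma_i$ is first replaced by $1$; the others tend to infinity. Call a limit law \emph{standard} if it is Gaussian in the coordinates with $\sigma_i\to\infty$, while each remaining coordinate is independent of the other one and is a translated difference of two independent Poisson variables (possibly zero).

\begin{lemma}\label{crit}
Suppose that the rescaled $\zeta-\bar m$ has a standard limit, and that $|\phi(\theta)|\lesssim\exp(-c\sigma_1^2\theta_1^2-c\sigma_2^2\theta_2^2)$. Let $e\neq0$ be any lattice vector, with rescaling $\tilde e$. Then eventually $p(\bar m)\asymp(\sigma_1\sigma_2)^{-1}$ and
$$p(\bar m)^2-p(\bar m-e)\,p(\bar m+e)\gtrsim(\sigma_1\sigma_2)^{-2}\min(1,|\tilde e|^2).$$
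\end{lemma}

\begin{proof}
The Fourier inversion integral extends $\sigma_1\sigma_2p$ to a function on the rescaled plane. By dominated convergence, it converges uniformly with two derivatives. The limit vanishes at infinity and extends the density of the limit law. That law has mean $0$, its Gaussian part is nondegenerate by the bound on $\phi$, and its lattice factors are strictly log-concave. This settles the cases where $\tilde e$ tends to infinity or to a nonzero vector. If $\tilde e\to0$, then $e$ has only Gaussian coordinates, and we use Taylor's formula.
\end{proof}

Suppose that $P_s$ is, up to a monomial, an entry or a row sum of a product $M_1\cdots M_K$ of $2\times2$ matrices, the \emph{blocks}, whose entries have nonnegative coefficients. A random term of the product has states $\epsilon_0,\dots,\epsilon_K$, which form a Markov chain. It has exponents $\zeta_1,\dots,\zeta_K$, which are independent given the states and add up to $\zeta$ plus a constant. Call the blocks \emph{mixing} if there are states $\epsilon_i^*$, with $\epsilon_0^*=\epsilon_0$, such that $\mathbb P(\epsilon_i=\epsilon_i^*\mid\epsilon_{i-1})\geq c$. This holds, for example, if each block is entrywise comparable to a positive matrix of rank one. Let $\phi_i$ be the characteristic function of the law defined by the entry $(\epsilon_{i-1}^*,\epsilon_i^*)$ of $M_i$.

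\begin{lemma}\label{chain}
For mixing blocks, $|\phi|\leq\exp(-c\sum_i(1-|\phi_i|^2))$. Let $\eta_i$ be the rescaling of $\zeta_i$ minus a constant vector, and suppose that
$$\sum_i\E|\eta_i|^2=O(1),\qquad\max_{i,\epsilon}\E\big(|\eta_i|^2\mid\epsilon_{i-1}=\epsilon\big)\to0 .$$
Then the rescaled $\zeta-\bar m$ converges along a subsequence to a centered infinitely divisible law. Its L\'evy measure is the limit, away from $0$, of the sum of the laws of the $\eta_i$.
\end{lemma}

\begin{proof}
For the first claim, condition on the states and keep only the even or only the odd blocks. Given the states up to $\epsilon_{i-2}$, the pair $(\epsilon^*_{i-1},\epsilon^*_i)$ has probability at least $c^2$.

The second claim is a case of the martingale theorem of \cite{be}; we recall the argument. Let $\eta_i'$ be the increments of the Doob martingale of $\sum\eta_i$. The chain forgets its state geometrically fast. Hence $\eta_i'-\eta_i\to0$ uniformly, and $\sum\E|\eta'_i|^2=\operatorname{Var}\sum\eta_i\lesssim\sum\E|\eta_i|^2$. The variables $\psi_i=\E(\ee^{\ii\theta\cdot\eta_i'}-1\mid\epsilon_{i-1})$ tend to $0$ uniformly, and $\sum\E|\psi_i|=O(1)$. So $\operatorname{Var}\sum\psi_i\lesssim\sum\E|\psi_i|^2\to0$. Now $\prod\ee^{\ii\theta\cdot\eta_i'}/(1+\psi_i)$ is a martingale. Stopping it before $\sum|\psi_i|$ exceeds a large constant gives $\E\,\ee^{\ii\theta\cdot\sum\eta_i'}=\exp(\sum\E\psi_i)+o(1)$. In the limit this is the L\'evy--Khintchine formula.
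\end{proof}

\section{Three regimes}\label{regimes}

Suppose that Theorem \ref{main} is false. Then \eqref{lc} fails along a sequence $(s,\bar m)$ with $e$ fixed and $\mu_e(s)\to\infty$; in particular $a,b\to\infty$. We take $e=(1,-1)$ if such a sequence exists for that direction. The points $\bar m\pm e$ lie in $\Delta_s$. The principal sides of $\Delta_s$ carry rows of Pascal's triangle \cite{gue,evw}, so $\bar m$ is interior and determines $z$. We may exchange $(a,u)$ with $(b,v)$.

Let $d_0,d_1$ be the two coordinate vectors, ordered so that $h(d_0)>h(d_1)$. Euclid's algorithm gives
$$r_j=h(d_j),\qquad n_j=\lfloor r_{j-1}/r_j\rfloor,\qquad d_{j+1}=d_{j-1}-n_jd_j,$$
and ends with $r_L=1$, $r_{L+1}=0$. The $d_j$ lie alternately in the \emph{upper} quadrant $\{m_1\leq0<m_2\}$ and in its mirror image. Moreover $\|d_{j+1}\|=\|d_{j-1}\|+n_j\|d_j\|$ and $r_{j-1}\|d_j\|\leq N$. If $j\geq2$ and $d_{j-1}$ is upper, then $d_{j-1}+d_j\in\cC$ only when $d_{j-1}+d_j=(1,0)$. Put $y_j=z^{d_j}$.

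\begin{lemma}\label{tri}
We may assume that one of the following holds.
\begin{itemize}
\item[(I)] Either $u\asymp v\asymp1$, or $u\leq v\to\infty$.
\item[(II)] For some $1\leq j\leq L$, the vector $d_j$ is upper, $y_j\to0$ and $y_{j+1}\to\infty$. Either $y_{j-1}\to0$, or $y_{j-1}\asymp1$ and $d_j+2d_{j-1}\notin\cC$.
\item[(III)] For some $2\leq j\leq L$, the vector $d_{j-1}$ is upper and $y_j\asymp1$. Either $y_{j-1}\to0$, or $y_{j-1},y_j\leq\frac12$. Either $r_{j-1}\geq\frac32r_j$, or $d_{j-1}+d_j=(1,0)$.
\item[(III$'$)] $u\asymp1$ and $v\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Only the case $u,v\to0$ needs an argument. We first exclude that $y_L,y_{L+1}\leq\frac12$, and that $y_L\to0$ with $y_{L+1}$ bounded. Arrange that $d_{L+1}=(-a,b)$. Particles have exponents $\alpha d_{L+1}+\beta d_L$ with $\beta=h\geq0$ and $0\leq\alpha\leq\beta+2$. In a random term of $\tr W_s$, a particle occurs with probability at most its weight. In both cases we would therefore get
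$$\mu_e(s)\leq|h(e)|\leq h(\bar m)-ab\leq\sum\nu(m)z^mh(m)=O(1).$$

So there is a least $l$ with $y_l>\frac12$, and $2\leq l\leq L+1$. If $y_{l-2},y_{l-1}\to0$ and $y_l\to\infty$, we have (II). Otherwise let $j$ be the first of $l-1,l,l-2$ with $y_j\asymp1$. Then (III) holds, except perhaps for its last condition. Suppose that this condition fails, so that $n_j=1$. If $y_{j-1}\asymp1$, then (III) holds for $j-1$, as $r_{j-2}\geq r_{j-1}+r_j$. If $y_{j-1}\to0$, then (II) holds for $j+1$, as $d_{j+1}+2d_j=d_{j-1}+d_j$.
\end{proof}

\begin{proposition}\label{one}
Lemma \ref{crit} applies to every sequence in regime {\rm(I)} with $N\to\infty$.
\end{proposition}

\begin{proof}
Delete the last letter of $\hat W_s$; then $P_s$ is the sum of row $1$. Each step chooses $u$ and goes to state $0$, or chooses $v$ and goes to state $1$, or chooses $w$ and stays. The last choice requires state $0$ at an $A$, and state $1$ at a $B$. Take the numbers of $u$'s and $w$'s as coordinates, and cut the word into blocks of three to five letters. Put
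$$u'=u/v,\quad w'=1/v,\quad\sigma_1^2=Nu',\quad\sigma_2^2=(a-1+Nu')w'.$$
After division by $v$, either all entries of $\hat A,\hat B$ are $\asymp1$, or $w'\to0$ and both rows are $(u',1)+O(w')$. So the blocks are mixing, with $\epsilon_i^*=1$.

The entry $(1,1)$ of a block contains the choices $vvv\cdots$ and $uvv\cdots$. It contains a choice with one $w$ and no $u$ if the block has a $B$, and it contains $uwv\cdots$ otherwise. Hence $\sum(1-|\phi_i|^2)\gtrsim\sigma_1^2\theta_1^2+\sigma_2^2\theta_2^2$.

Given the past, a step chooses $u$ with probability $O(u')$ and $w$ with probability $O(w')$. The expected total numbers of these choices are $O(\sigma_1^2)$ and $O(\sigma_2^2)$, so Lemma \ref{chain} applies. If $\sigma_2$ is bounded, the expected number of blocks with two $w$'s tends to $0$. If $\sigma_1$ is bounded, the same is true of blocks with two $u$'s, or with a $u$ and a $w$. The limit is therefore standard.
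\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
Apply the letters of $\hat W_s$ in turn to the row $(0,1)$, normalizing it each time as $(\pi,1-\pi)$. This writes $P_s$ as a product of factors $u+v+\pi$ or $u+v+1-\pi$, where $\pi$ evolves by
$$\pi\mapsto\frac{u+\pi}{u+v+\pi}\qquad\text{or}\qquad\pi\mapsto\frac u{u+v+1-\pi}.$$
For complex $z$ near a positive point, both maps send the open disc with diameter $[0,1]$ into a compact subset of itself. Up to an exponentially small error, each factor thus depends only on the last few letters. The frequency of each subword converges as $a/N\to\omega$. Hence $N^{-1}\log P_s$ converges locally uniformly to a holomorphic function $\Psi$.

In the variables $\log z$, the Hessian of $\Psi$ is the limit of $N^{-1}\operatorname{Cov}\zeta$. It is positive definite by the bound on $\phi$ just proved, which holds for any fixed $z$. Also, $\Psi$ differs from the support function of $\Delta^\omega$ by at most $\log3$. So its gradient is an analytic diffeomorphism onto $\operatorname{int}\Delta^\omega$, and $\min_z(\Psi-y\cdot\log z)$ is analytic in $y$ with negative definite Hessian.

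The tilts with mean $m$ converge to the minimizer. Proposition \ref{one} then gives \eqref{lc} and $F_s(m)\asymp N^{-1}P_s(z)z^{-m}$. It remains to note that $2\cosh(\mathcal L_s/2)=(1+u+v)u^{-a/2}v^{-b/2}P_s(z)$.
\end{proof}

\section{Rare particles}\label{rare}

Assume (II). Write $n=n_j$, $q=y_j$, $q_+=y_{j-1}$ and $q_-=1/y_{j+1}$, so that $q_+q_-=q^n$. Every $m\in\cC$ has one of the forms
$$\alpha d_j,\qquad\alpha d_j+\beta d_{j-1},\qquad\alpha d_j-\beta d_{j+1}\qquad(\alpha\geq0,\ \beta\geq1).$$
We call these the types $0,+,-$; the weights are $q^\alpha$ and $q^\alpha q_\pm^\beta$. Let $d_+=d_{j-1}$ if this vector is $(1,0)$, and $d_+=d_{j-1}+d_j$ otherwise. In the latter case the type $+$ requires $\alpha\geq1$, and even $\beta<2\alpha$ if $q_+\asymp1$. Put $\Lambda_0=r_jq$ and $\Lambda_+=r_{j-1}z^{d_+}$. Then
\begin{equation}\label{prod}
q_-\Lambda_+\leq(n+1)\,q^{n-1}\Lambda_0 .
\end{equation}
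Define the size $|m|=\alpha+\beta$, with $\beta=0$ for the type $0$. We make one exception: if $\Lambda_+>\Lambda_0$, the type $-$ has size $\alpha+(n+1)\beta$. In that case $q_-^{1/(n+1)}\to0$, by \eqref{prod} and $q_-\to0$. So in all cases $z^m\leq\varepsilon^{|m|}$ on $\cC$, with $\varepsilon\to0$. Put $V(m)=(h(m)+1)z^m\ee^{3|m|}$.

\begin{lemma}\label{basis}
There is a basis $(m^*,m^{**})$ of $\Z^2$, with dual coordinates $(\lambda,\chi)$, such that $|\chi(m)|\leq|m|$ on $\cC$ and the following holds. If $\sigma_1^2=1+\nu(m^*)z^{m^*}$ and $\sigma_2^2=1+\sum_{|\chi(m)|=1}\nu(m)z^m$, then
$$V(m^*)\lesssim\sigma_1^2,\quad\sum_{m\neq m^*}V(m)\frac{\lambda(m)^2}{|m|^2}=o(\sigma_1^2),\quad\sum_{\chi\neq0}V\lesssim\sigma_2^2,\quad\sum_{|\chi|\geq2}V=o(\sigma_2^2).$$
\end{lemma}

\begin{proof}
The sums are governed by their first terms, which will be among
$$d_j,\quad d_+,\quad d_j-d_{j+1},\quad d_j+2d_{j-1},\quad d_j+d_+,\quad2d_j-d_{j+1}.$$
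The fourth is used only if it lies in $\cC$ and $d_{j-1}\neq(1,0)$. All six satisfy $m_1\leq1$ and $h(m)\|m\|\leq9N$. So Lemma \ref{count} gives $h(m)\lesssim\nu(m)+1$ provided $h(m)\leq\frac32b$. The first four have $h\leq b$. If the fifth has $h>\frac32b$, then $h(d_j)>b/2$, so its $V$ is negligible beside $V(d_j)$. The same holds for the sixth beside the third. We may therefore compare first terms using $h$ in place of $\nu$.

The sum of $V$ over the type $0$ is $\asymp\Lambda_0$, and over the type $+$ it is $\asymp\Lambda_+$. Up to a factor $1+o(1)$, these sums come from $d_j$ and $d_+$ alone.

Suppose $\Lambda_+\leq\Lambda_0$, and take $m^*=d_j$, so that $|\chi|=\beta$. On the type $-$ we have $h\leq\alpha r_j-r_{j+1}$. The sum of $V$ over this type is thus
$$\lesssim q_-+V(d_j-d_{j+1})+V(2d_j-d_{j+1})\lesssim q_-(1+\Lambda_0),$$
and the first bound gains a factor $q_-$ for the terms with $\beta\geq2$. This proves all claims except the one on $\lambda$. Take $m^{**}=d_+$ if $q_-(1+\Lambda_0)\leq\Lambda_+$, and $m^{**}=-d_{j+1}$ otherwise. Then $|\lambda|\leq|m|$ on the side of $m^{**}$, and $\lambda(m^{**})=0$. On the other side $|\lambda|\leq(n+2)|m|$, so that side contributes $O(n^2\min(\Lambda_+,q_-(1+\Lambda_0)))$. This is $o(1+\Lambda_0)$: use $q_-\to0$ if $n$ is bounded, and \eqref{prod} if $n\to\infty$.

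Suppose $\Lambda_+>\Lambda_0$, and take the basis $(d_+,d_j)$. Now $|\lambda|\leq|m|$, and the type $-$ contributes $o(1+\Lambda_0)$. This gives the first two claims. The other vectors with $\chi\neq0$ form three families: the multiples of $d_j$; the vectors $d_j+d_++\alpha d_j+\beta d_{j-1}$ with $\alpha,\beta\geq0$; and, if $d_{j-1}\neq(1,0)$, the vectors $d_j+\beta d_{j-1}$ with $\beta\geq2$. In each family the first vector has $|\chi|=1$ and dominates the sum, and the terms with $|\chi|\geq2$ are negligible beside it. When $q_+\asymp1$, this uses $\beta<2\alpha$.
\end{proof}

\begin{lemma}\label{overlap}
There is $\delta\to0$ such that, for each particle of exponent $m$, the sum of $z^{m'}\ee^{2|m'|}$ over the particles that meet it is at most $\delta|m|$.
\end{lemma}

\begin{proof}
Write a lattice vector $m''$ in the basis $(d_{i-1},d_i)$. One sees that $0<|m''_2-m''_1|<\|d_i\|$ implies $|h(m'')|\geq r_{i-1}$. So any $\|d_i\|$ consecutive numbers $h_k$ are $r_{i-1}$ apart. The rise of a particle of exponent $m'$ costs at most $h(m')$. Hence the number of such particles meeting the given one is
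$$\lesssim\Big(1+\frac{\|m\|+\|m'\|}{\|d_i\|}\Big)\Big(1+\frac{h(m')}{r_{i-1}}\Big).$$
If $\Lambda_+>\Lambda_0$, the choice $i=j$ gives $O(|m||m'|^2)$. Otherwise, $i=j+1$ gives the same bound for $m'$ of type $0$ or $-$. For the type $+$, the choice $i=j$ gives $O(n|m||m'|^2)$, and $nz^{d_+}\leq q\to0$. Summing over $m'$ proves the lemma.
\end{proof}

\begin{proposition}
Lemma \ref{crit} applies in regime {\rm(II)}.
\end{proposition}

\begin{proof}
We use the Koteck\'y--Preiss cluster expansion, in the form of \cite[Theorem 1]{uel}. It concerns finitely many particles $I$ with complex weights $w_I$, and numbers $a_I\geq0$ such that $\sum_{I'\text{ meets }I}|w_{I'}|\ee^{a_{I'}}\leq a_I$. The logarithm of the generating function of disjoint families is then an absolutely convergent sum $\sum_k\sum\varphi(I_1,\dots,I_k)w_{I_1}\cdots w_{I_k}$. Here $\varphi$ is symmetric and independent of the weights, $\varphi(I)=1$, and
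$$\sum_{k\geq2}k\sum_{I_2,\dots,I_k}|\varphi(I_1,\dots,I_k)\,w_{I_2}\cdots w_{I_k}|\leq\ee^{a_{I_1}}-1 .$$
By Lemma \ref{overlap}, this applies with $a_I=\delta|m|$ to all weights $|w_I|\leq z^m\ee^{|m|}$.

Put $\psi(y)=\ee^{\ii y}-1-\ii y$, so that $|\psi(y_1+\dots+y_k)|\leq k\sum y_i^2$. The spare factors $\ee^{|m|}$ absorb this $k$. In the basis of Lemma \ref{basis}, the terms with $k\geq2$ therefore contribute to $\log\phi(\theta)$ at most
$$\sum_m\nu(m)z^m(\ee^{\delta|m|}-1)(\lambda\theta_1+\chi\theta_2)^2=o(\sigma_1^2\theta_1^2+\sigma_2^2\theta_2^2).$$
The factor $1+u+v$ in $\tr W_s$ gives an error of the same form, since $(1,0),(0,1)\in\cC$. To the terms with $k=1$ we apply $|\psi(y+y')-\psi(y')|\leq|y|(|y|+|y'|)$, Lemma \ref{basis} and the Cauchy--Schwarz inequality. Uniformly in $\theta$, we get
$$\log\phi(\theta)=\nu(m^*)z^{m^*}\psi(\theta_1)+\sum_{|\chi(m)|=1}\nu(m)z^m\,\psi(\chi(m)\theta_2)+o(\sigma_1^2\theta_1^2+\sigma_2^2\theta_2^2).$$
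Both hypotheses of Lemma \ref{crit} follow.
\end{proof}

\section{Runs}\label{runs}

Assume (III) or (III$'$). In case (III$'$), set $d_{j-1}=(0,1)$ and $d_j=(1,0)$. In both cases write $d_{j-1}=(-a',b')$, $d_j=(a^*,-b^*)$, and
$$t=z^{d_{j-1}},\quad x=z^{-d_j}\asymp1,\quad r=h(d_j),\quad\bar n=h(d_{j-1})/r,\quad n=\lceil\bar n\rceil .$$
We write monomials as $z^m=t^kx^\ell$, and call $k=b^*m_1+a^*m_2$ the \emph{charge}. Note that
\begin{equation}\label{len}
m_2-m_1=k\|d_{j-1}\|+\ell\|d_j\| .
\end{equation}
With $D=W_{a^*,b^*}$ and $D'=W_{a',b'}$, the substitution property cuts $W_s$ into $r$ \emph{runs}:
$$u^{-a}P_s=\sum_{k\geq0}t^kR_k(x)=(T_1\cdots T_r)_{10},\qquad T_i=D'D^{n(i)},\quad n(i)\in\{n-1,n\}.$$
We call $R_k$ the \emph{row} $k$. Let $\bar k\geq1$ be the charge of $\bar m-(a,0)$, and let $z^{\pm e}=t^Qx^J$ with $Q\geq0$; we take the sign to be $+$. Since $\bar m\pm e\in\Delta_s$, we have $Q\leq\bar k$. Hence
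\begin{equation}\label{many}
\bar k+r\geq|\det(e,d_j)|+h(d_j)\geq\mu_e(s)\to\infty .
\end{equation}

Formula \eqref{cost} applies to $D$, with the charge in the role of $h$. In case (III), $D'$ is a prefix of $D$ ending at height $1$. This, or direct inspection in case (III$'$), gives
\begin{equation}\label{form}
D=\mat10{\kappa'}x+O(t),\qquad D'=\mat\kappa010+O(t),\qquad\det D=x .
\end{equation}
Here $(\kappa,\kappa')$ is $(1,1+x)$ in case (III) and $(1+1/x,x)$ in case (III$'$). Both $D_{01}$ and $D'_{11}$ contain a monomial of charge $1$. The coefficients of charge $k$ in $D$ and $D'$ total at most $4\ee^{O(\sqrt k)}$, and their monomials have $-k-2\leq\ell\leq2$ by \eqref{len}. As $t\to0$, or $t\leq\frac12$ and $x\geq1$, the terms $O(t)$ are uniform. They remain so under small relative changes of $t$ and $x$.

In case (III), $(D^2)_{00}$ contains two adjacent monomials of charge $1$. If $d_{j-1}+d_j=(1,0)$, then $D=AB^{a^*}$ and $D_{00}$ already contains $t$ and $t/x$. Otherwise $\bar n\geq\frac32$, so one of any two consecutive runs contains $D^2$. We call these occurrences of $D$ or $D^2$ \emph{good}.

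\begin{lemma}\label{rows}
Let $r$ be large. In case {\rm(III)}, $R_0=1$, and the coefficient $c_\ell$ of $x^\ell$ in $R_1$ is $4r(\bar n-\ell)_+$ for $\ell\geq0$ and zero for $\ell<0$, with two exceptions: $c_0=3a-1$ if $d_{j-1}=(0,1)$, and $c_{-1}=b-1$ if $d_{j-1}+d_j=(1,0)$. In case {\rm(III$'$)}, for $2k<b$, the row $R_k$ is, up to a monomial, $(1+x)^{b-1-2k}$ times the generating function of $F_{a,a+b}$ on the line $m_1+m_2=a+k$. In both cases $R_0$ and $R_1$ are log-concave.
\end{lemma}

\begin{proof}
In case (III) the charge is positive on $\cC$. So the terms of charge $1$ in $\tr W_s$ are single particles, and Lemma \ref{count} counts them. Case (III$'$) follows from the identity
$$P_{a,b}(u,v,w)=v^{a+b-1}(u+w)^{1-2a-b}\,P_{a,a+b}\big(u,w,(u+w)^2/v\big),$$
whose two sides satisfy \eqref{rec} with the same initial values. The line $k=1$ of $F_{a,a+b}$ is computed as in case (III): it reads $a+b-1,\,3a-1,\,4(a-b)_+,\,4(a-2b)_+,\dots$. Log-concavity is read off these formulas.
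\end{proof}

The natural unit for $\ell$ is
$$\xi=\max\big(1,\lfloor\min(n/20,\ 1/|\log x|,\ t^{-1/2})\rfloor\big).$$
Put $\cE=tn\xi$. Paths with one short excursion to the other state show the following.
\begin{itemize}
\item[($*$)] For $M\geq4\xi$, both $(D^M)_{00}$ and $x^{-M}(D^M)_{11}$ contain $1$, and contain $tx^\ell$ with coefficient $\gtrsim M$ for $\xi+1$ consecutive values $\ell=O(\xi)$.
\end{itemize}
Moreover, a diagonal conjugation turns $D$ into the identity plus $O(1/\xi)$. Hence
\begin{equation}\label{window}
D^M\asymp\mat1{t\xi}\xi1\qquad\text{for }M\asymp\xi .
\end{equation}
Let $r'=0$ in case (III), and $r'=r$ in case (III$'$).

\begin{proposition}\label{limit}
Let $\sigma_2^2=\bar k\xi^2+r'$. There are $\tau\in\{0,n\}$ and $\sigma_1\lesssim\bar k^{1/2}$ such that, in the coordinates $(k,\ell-\tau k)$,
\begin{equation}\label{decay}
-\log|\phi(\theta)|\gtrsim\sigma_1^2\theta_1^2+\bar k\min(1,\xi^2\theta_2^2)+r'\theta_2^2 ,
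\end{equation}
and Lemma \ref{chain} applies. If $\sigma_2/\xi\to\infty$, the limit is standard. Otherwise all its jumps have charge $1$, and $\tau=n$ exactly when $x>1$.
\end{proposition}

\begin{proof}
We use the identity $1-|\phi_i|^2=\E(1-\cos\theta\cdot(\zeta'-\zeta''))$, where $\zeta',\zeta''$ are independent with the law of the chosen entry. If this law gives mass $\gtrsim\pi/\xi$ to each of $\xi+1$ consecutive points of a row, then $1-|\phi_i|^2\gtrsim\pi\min(1,\xi^2\theta_2^2)$. If also $\zeta'-\zeta''=(1,O(\xi))$ with probability $\gtrsim\pi'$, where $\pi'\lesssim\pi$, then $1-|\phi_i|^2\gtrsim\pi'\theta_1^2$.

In each case below there are $K\gtrsim r$ blocks and $\bar k\lesssim K$. So $K\to\infty$, by \eqref{many}.

\smallskip
\emph{Case 1: $t\asymp1$.} We are in (III), and $\xi\asymp1$. Form blocks of ten to twenty consecutive factors $D,D'$. All their entries are $\asymp1$, and their exponents have bounded exponential moments. Each block contains a good factor. The proposition follows with $\tau=0$ and $\sigma_1^2=K\asymp\bar k$, and the limit is Gaussian.

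\smallskip
\emph{Case 2: $t\to0$ and $\cE\gtrsim1$.} Then $n\to\infty$. Cut each $D^{n(i)}$ into at least three pieces $D^M$ with $4\xi\leq M\asymp1/(t\xi)$. We claim that
\begin{equation}\label{piece}
D^M\asymp\binom1\xi\,(1\ \ t\xi)\quad\text{if }x\leq1,\qquad D^M\asymp x^M\binom{t\xi}1(\xi\ \ 1)\quad\text{if }x>1 .
\end{equation}
If $t\xi^2\asymp1$, this is \eqref{window}. If $t\xi^2\to0$, then $|\log x|\asymp1/\xi$. The eigenvalues of $D$ are $1+O(t\xi)$ and $x+O(t\xi)$, and \eqref{piece} is the contribution of the larger one. The other is negligible, because $\ee^{-cM/\xi}=o(t\xi^2)$. The same formula remains valid when $t$ is multiplied by $\ee^{\pm c}$ and $x$ by $\ee^{\pm c/\xi}$.

Form blocks of three to five pieces, attaching each $D'$ to the next block. By \eqref{piece} the blocks are mixing. Center $\ell$ at $0$ if $x\leq1$, and at the number of factors $D$ in the block if $x>1$. The stability of \eqref{piece} shows that $k$ and $\ell/\xi$ have bounded exponential moments in each entry. Also by \eqref{piece}, a fixed proportion of each entry passes through the entry $(0,0)$ of the second piece if $x\leq1$, and through its entry $(1,1)$ if $x>1$. By ($*$) we conclude as in Case 1.

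\smallskip
\emph{Case 3: $\cE\to0$.} Now $\xi\asymp\min(n,1/|\log x|)$, and the blocks are the runs. Put $(G,n^+)=(\cE,0)$ if $x\leq1$, and $(G,n^+)=(t\xi^2x^n,n)$ if $x>1$. We claim that, for $k\geq1$, the terms of charge $k$ in any entry of $T_i$ satisfy
\begin{equation}\label{upper}
\sum_\ell(\text{term in }t^kx^\ell)\;\ee^{c|\ell-n^+|/\xi}\leq C^kG\cE^{k-1}.
\end{equation}
Indeed, expand $T_i$ using \eqref{form}. Each stay in state $1$ follows a charged step, and each stay in state $0$ but the last precedes one. So there are at most $k$ stays of the first kind and $k+1$ of the second. The possible sequences of steps between the stays weigh at most $(Ct)^k$ in all. If $x\leq1$, summing over the length of a stay in state $1$ gives $O(\xi)$, and all stays in state $0$ but one give $O(n)$ each. If $x>1$, we factor out $x^n$ and exchange the two states in this count. The paths with no stay in state $1$ then give $(Ctn)^k\ee^{cn/\xi}$, which is also within the bound.

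Conversely, let $n\geq20$. Paths with one stay in state $1$ give $(D^{n(i)})_{00}$ a weight $\gtrsim G/\xi$ at each of $\xi+1$ consecutive points $(1,n^++O(\xi))$. If $x>1$, interrupting the stay once gives a total weight $\gtrsim G\cE$ at points $(2,n+O(\xi))$. If $n<20$, then $G\asymp t\to0$. In that case we use the good factors in (III). In (III$'$) we use the two terms of $\kappa$, together with a monomial of charge $1$ in $(T_iT_{i+1})_{00}$, grouping the runs in pairs for the bound on $\phi$.

Thus $(T_i)_{00}\asymp(T_i)_{10}\asymp1+G$. Also $(T_i)_{11}\lesssim(T_i)_{01}\lesssim G$: the first inequality holds because $t$ times row $1$ of $D$ is $\lesssim$ row $0$, or by inspection if $n(i)=0$. So the runs are mixing with $\epsilon_i^*=0$. Given the past, the probability of a term is $O(1/(1+G))$ times its weight. It follows that $\bar k\asymp r\min(1,G)$. Choose
$$(\tau,\sigma_1^2)=\Big(n^+,\frac{rG}{(1+G)^2}\Big)\ \text{ if }\cE G\leq1,\qquad(\tau,\sigma_1^2)=(0,r\cE)\ \text{ otherwise}.$$
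The lower bounds give \eqref{decay}, using the charges $0,1$ for the first choice and $1,2$ for the second. The term $r'\theta_2^2$ comes from $\kappa$.

Center the exponent of a run at $(k,\ell)=(0,0)$ if $G$ is bounded, and at $(1,n)$ if $G\to\infty$. By \eqref{upper}, for $d=2,4$ the conditional $d$-th moments of its two coordinates are $O(\sigma_1^2/r)$ and $O(\xi^{d-2}\sigma_2^2/r)$. Only one point needs care. When $x>1$, the second coordinate is of order $n$ for the charges $\geq2$ under the first choice, and for the charge $0$ under the second. These events have probability $\lesssim\min(1,G)\sqrt{\cE/G}$, and $\cE/G=(n/\xi)x^{-n}$ decays exponentially in $n/\xi$.

So Lemma \ref{chain} applies. The fourth moments exclude jumps in the first coordinate if $\sigma_1\to\infty$, and in the second if $\sigma_2/\xi\to\infty$. If $\sigma_1$ is bounded, the first coordinate jumps only by $\pm1$, since $\cE\to0$. If $\sigma_2\asymp\xi$, then $G\asymp1/r$ and all jumps have charge $1$.
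\end{proof}

When $\xi\to\infty$, the bound \eqref{decay} does not suffice for Fourier inversion. Let $\hat p_k(\theta)=t^kR_k(x\ee^{\ii\theta})/(u^{-a}P_s(z))$ be the Fourier transform of row $k$ of $p$.

\begin{lemma}\label{high}
If $\xi\to\infty$, there is $c_1>0$ such that $|\hat p_k(\theta)|\leq\kappa\,(c_1\xi|\theta|)^{-k}$ for all $k$ and $1/\xi\leq|\theta|\leq\pi$.
\end{lemma}

\begin{proof}
Evaluate the matrices at $x'=x\ee^{\ii\theta}$ and at a complex $t'$ with $|t'|=c_1t\xi|\theta|$. Then $|t'|/\theta^2\leq c_1t\xi^2\leq c_1$. For small $c_1$, the eigenvalues of $D$ are $\lambda=1+O(|t'/\theta|)$ and $x'/\lambda$. The projector $\Pi=(D-\lambda)/(x'/\lambda-\lambda)$ satisfies $D'\Pi=O(|t'|/\theta^2)$, by \eqref{form}. We have
\begin{equation}\label{diag}
T_i=\lambda^{n(i)}(D'-D'\Pi)+(x'/\lambda)^{n(i)}D'\Pi .
\end{equation}
So the absolute row sums of $T_i$ are at most $\kappa\,\ee^{Cc_1\cE}(1+Cc_1t\xi^2x^n)$.

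At the real point $(t,x)$, cut $D^{n(i)}$ into pieces of length between $4\xi$ and $8\xi$. Keep the paths that have the same state at all the cuts. By ($*$) and \eqref{window}, $(D^{n(i)})_{00}\geq\ee^{c\cE}(1+ct\xi^2x^n)$. Also $u^{-a}P_s\geq\kappa^{r-1}\prod_i(D^{n(i)})_{00}$. Hence, for small $c_1$, we get $|\sum t'^kR_k(x')|\leq\kappa\sum t^kR_k(x)$. Cauchy's estimate in $t'$ gives the lemma.
\end{proof}

The next two propositions contradict the choice of $(s,\bar m)$.

\begin{proposition}
If $\sigma_2/\xi\to\infty$, then \eqref{lc} eventually holds at $\bar m$.
\end{proposition}

\begin{proof}
If $\xi$ is bounded or $r'\gtrsim\sigma_2^2$, then \eqref{decay} is the bound required in Lemma \ref{crit}. Otherwise $\xi\to\infty$, $\bar k\to\infty$ and $\sigma_2^2\asymp\bar k\xi^2$. Let $\tilde p$ be the inversion integral restricted to $|\theta_2|\leq1/(c_1\xi)$. The proof of Lemma \ref{crit} applies to $\tilde p$.

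Outside this range $|\hat p_k|\leq\ee^{-c\bar k}$, by \eqref{decay}. Interpolate this bound with Lemma \ref{high}. On the rows $k\geq2$ we get $p-\tilde p=O(\ee^{-c\bar k}/\xi)$. On the row $\bar k$, the differences of $p-\tilde p$ of order $d\leq2$ are $O(\ee^{-c\bar k}\xi^{-1-d})$. These errors are negligible beside the margin of Lemma \ref{crit}. For $Q\geq1$ this holds because $|\tilde e|\geq1/\sigma_1$. For $Q=0$, use the identity
\begin{equation}\label{diff}
p_0^2-p_-p_+=(p_+-p_0)(p_0-p_-)-p_0(p_+-2p_0+p_-).
\end{equation}

There remains the case $\bar k-Q\leq1$, which can occur only in (III). The lower bounds in the proof of Proposition \ref{limit} show that each block, given the past, has an exponent with $k\geq1$ and $\ell\geq0$ with probability $\gtrsim\bar k/K$. Such a monomial is divisible by $v$. So $\bar m_2\gtrsim\bar k\to\infty$, and $\bar m-e$ is not the only point $(a,0)$ of row $0$. For the same reason, row $1$ has mass at most $\ee^{-c\bar k}$. By Lemma \ref{count}, its coefficients are $O(r(\bar n-\ell))$, and are $\asymp r(\bar n-\ell)$ apart from $O(1)$ end terms. So each of its points carries a fraction $O(1/\xi)$ of that mass. Thus $p(\bar m-e)=o(p(\bar m))$, while $p(\bar m+e)=O(p(\bar m))$.
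\end{proof}

\begin{proposition}
If $\sigma_2\asymp\xi$, then \eqref{lc} eventually holds at $\bar m$.
\end{proposition}

\begin{proof}
Here $\bar k$ is a constant and $r\to\infty$. By Proposition \ref{limit}, row $k$ of the limit law is
$$\ee^{-\bar k}\,\bar k^k\,(g^{*k}*\gamma)/k!\,,$$
where $g$ is the law of a jump, and $\gamma$ is Gaussian or a point mass. We put the origin at the mean of $\gamma$. Comparing rows $0$ and $1$ with Lemma \ref{rows} identifies these laws. In case (III), $\gamma=\delta_0$ and $g$ is the limit of the sequence $c_\ell x^\ell$, normalized, shifted by $\tau$ and rescaled. In case (III$'$) we have $\xi\gtrsim\sqrt r\to\infty$, and $g$ has the same description. In particular $g$ is log-concave. The point $\bar m$ tends to the mean of row $\bar k$, where the density is positive. If $n\asymp\xi$ we undo the shear, so that either $\tau=0$ or $\tau/\xi\to\infty$.

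If $\xi$ is bounded, the convergence is pointwise. If $\xi\to\infty$, the densities of the rows $k\geq2$ converge uniformly, by Lemma \ref{high}. The rows $0$ and $1$ are log-concave, so their densities converge uniformly away from $0$, the only possible discontinuity of their limits.

\smallskip
\emph{Suppose $Q\geq1$.} By \eqref{len}, $J$ is bounded. If $\tau/\xi\to\infty$, the points $\bar m\pm e$ escape to infinity and we are done. So let $\tau=0$. If $\xi\to\infty$, then $g$ lives on $[0,\infty)$ and has positive mean, and $\tilde e\to(Q,0)$. Lemma \ref{poisson}(a) applies.

If $\xi$ is bounded, we are in (III). Assume first that $d_{j-1}+d_j\neq(1,0)$. The exponents of row $1$ satisfy $m_1\leq0<m_2$ and $0<h(m)\leq\min(a,b)$. So $m_1+m_2>0$ for all of them if $a<b$, and $m_1+m_2\leq0$ for all of them if $a>b$. They therefore lie on one side of the line $\R e$, and Lemma \ref{poisson}(a) applies again.

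Assume now that $d_{j-1}+d_j=(1,0)$, so that $d_{j-1}=(-a',1)$. Replace $\ell$ by $\ell+k$, so that $g$ starts at $0$. In the coordinates $(k,\ell)$, the principal directions become $(1,0)$, $(a'+1,1)$ and $\pm(a',1)$. By Lemma \ref{rows}, $g_0g_2\leq\frac49g_1^2$. So Lemma \ref{poisson}(a) or (b) applies.

\smallskip
\emph{Suppose $Q=0$.} In case (III$'$), $e=\pm(1,0)$. By our choice of sequence, Theorem \ref{main} is then true for the direction $(1,-1)$. Since $\mu_{(1,-1)}(a,a+b)=\mu_{(1,0)}(a,b)$, Lemma \ref{rows} shows that $R_{\bar k}$ is log-concave. In case (III), $d_j=(1,-1)$, so that $D=AB$ and $D'=A$. Write $k=\bar k$. By Lemma \ref{rows} we may assume $k\geq2$. Exponential factors do not affect \eqref{lc}, so we remove them from $g$.

If $\xi$ is bounded, then $g$ is strictly log-concave, or it is proportional to $(1,3,4,4,\dots)$. In the latter case $g^{*k}$ has generating function $(1+x)^{2k}(1-x)^{-k}$, and both factors are strictly log-concave. So $g^{*k}$ is strictly log-concave in either case, and we are done.

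Finally, let $\xi\to\infty$. Up to scaling, $g(y)$ is $1$ on $[0,\infty)$, or $|y|$ on $(-\infty,0]$, or $1-y$ on $[0,1]$. In the first two cases $f=g^{*k}$ is a multiple of a positive power of $|y|$. In the third, $g\ee^{y^2/2}$ is log-concave, hence so is $f\ee^{y^2/2k}$, by Pr\'ekopa's theorem. So $f'^2>ff''$ inside the support of $f$, for both one-sided second derivatives.

To transfer this to $R_k$, expand \eqref{diag} formally in $t$. The equation $(\lambda-1)(\lambda-x)=\lambda(\tr D-1-x)$ shows that $T_i$ is a power series in
$$\frac t{(1-x)^2},\qquad\frac{nt}{1-x},\qquad\frac{x^nt}{(1-x)^2}.$$
Its coefficients are Laurent polynomials in $x$ depending only on $n-n(i)$. Its constant term is an idempotent of rank one. Therefore
$$R_k=\sum_{i+l\leq k}C_{il}(x)\,n^ix^{ln}(1-x)^{i-2k},$$
where the Laurent polynomials $C_{il}$ have bounded degrees and coefficients $O(r^k)$. The contributions of non-adjacent runs multiply, so $R_2-R_1^2/2$ has this form with coefficients $O(r)$.

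At distance more than $C$ from the multiples of $n$, the coefficient of $x^\ell$ in $R_k$ is thus piecewise polynomial in $\ell$, of degree less than $2k$. For polynomials of bounded degree, weak convergence implies convergence of all derivatives. With \eqref{diff}, this proves \eqref{lc} unless $\bar m$ has $\ell=ln+o(\xi)$ for an integer $l$. In that case $\xi\asymp n$ and $0<l<k$, because the mean is interior to the support.

Near $\ell=ln$ the coefficients of $R_k$ have order $r^kn^{2k-1}$. For $d\leq2$, the term $(i,l)$ contributes $O(r^kn^i(1+|\ell-ln|)^{2k-i-1-d})$ to their $d$-th differences. As $i\leq k-l$, this is $o(r^kn^{2k-1-d})$ unless $k=d=2$ and $i=l=1$. For that term we may replace $R_2$ by $R_1^2/2$. Lemma \ref{rows} then gives
$$C_{11}=4r^2x^{-1}(1+x)^2\big(\vartheta+(1-\vartheta)x\big),\qquad\vartheta=n-\bar n\in[0,1).$$
This has nonnegative coefficients, so its contribution to the second difference is monotone in $\ell$. The normalized second difference therefore lies asymptotically between the two one-sided values of $f''$, and \eqref{diff} gives \eqref{lc}.
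\end{proof}

All the cases of Lemma \ref{tri} are now excluded, which proves Theorem \ref{main}.

\section{The remaining slopes}

The proof is by compactness, and gives no value for the constant $C$. The hypothesis on $\mu_e$ served to keep the tilt away from the last step of Euclid's algorithm (Lemma \ref{tri}), and to make the number of blocks tend to infinity, through \eqref{many}. Without it, a row may be produced by a bounded number of long runs, and its limit law need not be infinitely divisible. The full conjecture of \cite{evw} would require a counterpart of Lemma \ref{poisson} for those laws, together with effective bounds.

\end{document}
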